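\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\PHT}{PHT}
\DeclareMathOperator{\nr}{nr}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

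\begin{document}

\title{A short proof of the cancellation theorem for $(G,n)$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a group $G$ with periodic cohomology and suitable $n$, Nicholson showed that spheres can be cancelled from finite $(G,n)$-complexes precisely when $\R G$ has at most two simple factors isomorphic to the quaternions. We give a short proof which uses neither the Eichler mass formula, nor Swan's calculations for binary polyhedral groups, nor the classification of groups with periodic cohomology. All failures of cancellation come from one stably free ideal, defined by the polynomial $1+x+x^3$. The method also improves Nicholson's lower bound for the number of minimal homotopy types.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n \ge 2$. By a \textit{$(G,n)$-complex} we mean a connected CW-complex of dimension $n$ with $\pi_1 \cong G$ and $\pi_j=0$ for $1<j<n$. The homotopy types of the finite ones form a tree $\HT(G,n)$, graded by $(-1)^n\chi$, in which $X$ is joined to $X \vee S^n$. Keeping track of an identification $\pi_1(X) \cong G$ gives the tree $\PHT(G,n)$ of polarised homotopy types. Either tree is said to have \textit{cancellation} if $X \vee S^n$ always determines $X$ or, equivalently, if no two vertices have the same grade.

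Metzler \cite{Me76} and Dunwoody \cite{Du76} discovered that cancellation can fail. For groups with periodic cohomology, the question was studied by Dyer \cite{Dy76} and Johnson \cite{Jo03} and was answered by Nicholson \cite{Ni19,Ni20a,Ni20b}. The purpose of this article is to give a direct proof of his criterion.

\subsection{Main results}

A non-trivial finite group $G$ has \textit{$k$-periodic cohomology} if $\wh H^{j}(G;\Z) \cong \wh H^{j+k}(G;\Z)$ for every $j$. It has the D2 \textit{property} if each cohomologically $2$-dimensional finite complex with fundamental group $G$ has the homotopy type of a finite $2$-complex. We write $m_{\HH}(G)$ for the number of simple factors of $\R G$ which are isomorphic to the quaternions $\HH$. The following is \cite[Theorem A]{Ni20b}.

\begin{thmx} \label{thm:main}
Suppose that $G$ has $k$-periodic cohomology and that $n \in \{ik, ik-2\}$ with $i \ge 1$. When $n=2$, assume also that $G$ has the {\normalfont D2} property. Then these conditions are equivalent:
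\begin{enumerate}[\normalfont(i)]
\item cancellation holds in $\HT(G,n)$;
\item cancellation holds in $\PHT(G,n)$;
\item $m_{\HH}(G) \le 2$.
\end{enumerate}
\end{thmx}

Let $N(G,n)$ be the number of vertices of $\HT(G,n)$ of minimal grade. As a by-product we strengthen \cite[Theorem B]{Ni20b}, in which the leading term is $h \log h/(8 \log\log h)$.

\begin{thmx} \label{thm:bounds}
Let $G$ and $n$ be as in Theorem \ref{thm:main}, and put $h = m_{\HH}(G)$. Then, as $h \to \infty$,
\[ \log N(G,n) \ge \tfrac{1}{6}\, h \log h - O(h \log\log h). \]
\end{thmx}

We start from the same translation into algebra as \cite{Ni20b}. Modules are finitely generated left modules. Put $d=ik$. By \cite{Sw60a}, there is an exact sequence
\begin{equation} \label{eq:res}
0 \to \Z \to P_{d-1} \to \cdots \to P_0 \to \Z \to 0
\end{equation}
with each $P_j$ projective over $\Z G$. Fix a projective module $P$ of rank one whose class in the projective class group is $\sum (-1)^j [P_j]$. This represents the Swan finiteness obstruction. We regard $[P]$ as the tree of non-zero projective modules in this class, graded by rank. Let $I \subseteq \Z G$ be the augmentation ideal, and let $L_\theta$ be the twist of a module $L$ by an automorphism $\theta$.

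\begin{thm}[{\cite[Theorems A and B]{Ni20a}}] \label{thm:reduction}
For $G$ and $n$ as in Theorem \ref{thm:main}, there are isomorphisms of graded trees $\PHT(G,n) \cong [P]$ and $\HT(G,n) \cong [P]/\Aut(G)$. Here $\theta \in \Aut(G)$ sends a module $L$ of rank one to $(I,r) \otimes_{\Z G} L_\theta$, for an integer $r=r(\theta)$ prime to $|G|$.
\end{thm}

For $m \ge 2$, write
\[ Q_{4m} = \langle x,y \mid x^m=y^2,\ yxy^{-1}=x^{-1} \rangle, \qquad \Lambda_m = \Z Q_{4m}/(y^2+1). \]
If $m_{\HH}(G) \ge 3$, then $G$ maps onto some $Q_{4m}$ with $m \ge 6$. A homology calculation shows that $P$ becomes stably free over $\Lambda_m$, and so it is enough to find one stably free $\Lambda_m$-module which is not free. We take the annihilator of $1+x+x^3$ in the $\Lambda_m$-module $\F_2[x]/(x^m-1)$. This can only be free if the subset $\{0,1,3\} \subseteq \Z/m$ is a translate of its mirror image, which is false for every $m \ge 6$.

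If $m_{\HH}(G) \le 2$, then $\Q G$ has at most one totally definite quaternion factor. Cancellation then follows from strong approximation, because $Q_8$, $Q_{12}$, $Q_{16}$, $Q_{20}$ act transitively on the projective lines over $\F_3$, $\F_2$, $\F_7$, $\F_4$ respectively.

\subsection{Relation to earlier work}

Both directions of the proof in \cite{Ni20b} rest on Swan's determination of the binary polyhedral groups with cancellation \cite{Sw83}. Non-cancellation is obtained from the mass formula, discriminant bounds, zeta values and separate calculations for $m=6,7,9,10,12,15$. The finiteness obstruction is controlled by the classification of groups with periodic cohomology, together with results from \cite{DM85,Mi85}. Nicholson later shortened the argument by means of a lifting theorem \cite[Theorem D]{Ni24}, which contains Theorem \ref{thm:cancellation} below. That approach still depends on \cite{Sw83} in both directions, and on the results on units and $K_1$ in \cite{MOV83}.

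None of these results is used here. Apart from Theorem \ref{thm:reduction} and textbook material, we quote only the id\`elic description of locally free modules and the strong approximation theorem. These two already underlie the classical case $m_{\HH}(G)=0$.

Several of our tools are familiar. Passing from $G$ to a quotient ring of $\Z Q_{4m}$, where automorphisms fix the free module, is the strategy of \cite{Ni20b}. Schanuel's lemma is a standard source of stably free ideals (compare \cite{St85}), and Beyl--Waller \cite{BW08} constructed a different explicit family of non-free ones over $\Z Q_{4m}$ for odd $m \ge 7$. Our use of Parseval's identity is a form of the arguments of Kronecker and Higman \cite{Hi40} on roots of unity. Lemma \ref{lemma:norm-one} adapts Kneser's method of neighbouring lattices \cite{Kn57}.

\subsection{Organisation}

Section \ref{s:groups} deals with the quotients of $G$ and with the finiteness obstruction. Section \ref{s:scalars} relates $[P]/\Aut(G)$ to stably free $\Lambda_m$-modules. Cancellation is proved in Section \ref{s:cancellation}, and the non-free ideal is constructed in Section \ref{s:ideal}. Theorem \ref{thm:main} is assembled in Section \ref{s:proofA}. Section \ref{s:proofB}, on Theorem \ref{thm:bounds}, is not needed for it.

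\section{Groups with periodic cohomology} \label{s:groups}

In this section $G$ has periodic cohomology, and so each of its Sylow subgroups is cyclic or generalised quaternion \cite[XII.11.6]{CE56}. A homomorphism $G \to \{\pm1\}$ is determined on a Sylow $2$-subgroup. Hence $G$ has at most three subgroups of index two, and at most one if its Sylow $2$-subgroups are cyclic.

\subsection{Binary polyhedral quotients}

We recall some classical facts (see \cite[Chapters 11 and 32]{Vo21}). The non-abelian finite subgroups of $\HH^\times$ are the \textit{binary polyhedral groups} $Q_{4m}$, $\wt T$, $\wt O$, $\wt I$. For each such group $H$, the characters of the embeddings $H \to \mathrm{SU}(2) \subseteq \HH^\times$ form one Galois orbit, and the $\Q$-span $A_H \subseteq \HH$ of $H$ is a totally definite quaternion algebra. For $H=Q_{4m}$, its centre $K_H$ is $\Q(\cos(\pi/m))$. The groups $\wt T$, $\wt O$, $\wt I$ contain $Q_8$, $Q_{16}$, $Q_{20}$ respectively, and have the same spans as these subgroups.

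Let $\BB(G)$ be the set of normal subgroups $N$ such that $G/N$ is binary polyhedral. By the facts above, $N \mapsto A_{G/N}$ is a bijection from $\BB(G)$ to the set of totally definite quaternion factors of $\Q G$, and
\begin{equation} \label{eq:mH}
m_{\HH}(G) = \sum_{N \in \BB(G)} [K_{G/N}:\Q].
\end{equation}
We also have $m_{\HH}(Q_{4m}) = \lfloor m/2 \rfloor$, and $m_{\HH}$ does not increase on passing to a quotient.

\begin{lemma} \label{lemma:char}
A subgroup $N \in \BB(G)$ is determined by its order, and so is characteristic. If the Sylow $2$-subgroups of $G$ are not cyclic, then $|N|$ is odd.
\end{lemma}

\begin{proof}
Let $S$ be a Sylow subgroup of $G$. If $S$ is generalised quaternion and $N \cap S \ne 1$, then $SN/N$ is a quotient of a dihedral group and so is generated by involutions. This is impossible, since $G/N$ has only one involution and has order divisible by $4$. Thus $N \cap S=1$. If $S$ is cyclic, then $N \cap S$ is determined by its order, and hence by $|N|$. Finally, the subgroups $N \cap S$ generate $N$.
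\end{proof}

\begin{lemma} \label{lemma:merge}
Let $f_j : G \twoheadrightarrow Q_{4m_j}$ be surjections for which the subgroup $G_0 = f_j^{-1}(\langle x \rangle)$ is independent of $j$. Then all the $f_j$ factor through a single quotient $Q_{4m}$ of $G$.
\end{lemma}

\begin{proof}
Let $H_0 \le H$ be the images of $G_0 \le G$ in $\prod_j Q_{4m_j}$. By Lemma \ref{lemma:char}, the Sylow subgroups of $H$ are again cyclic or generalised quaternion, and so the abelian group $H_0$ is cyclic. It has index two, and an element of $H \setminus H_0$ has order four and inverts $H_0$. Hence $H \cong Q_{4m}$ for some $m$.
\end{proof}

\begin{prop} \label{prop:dichotomy}
If $m_{\HH}(G) \ge 3$, then $G$ has a quotient $Q_{4m}$ with $m \ge 6$. If $m_{\HH}(G) \le 2$, then either $\BB(G)$ is empty, or $\BB(G)=\{N\}$ and $G/N$ is one of
\begin{equation} \label{eq:seven}
Q_8,\ Q_{12},\ Q_{16},\ Q_{20},\ \wt T,\ \wt O,\ \wt I.
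\end{equation}
\end{prop}

\begin{proof}
Assume that $G$ has no quotient $Q_{4m}$ with $m \ge 6$, as is the case when $m_{\HH}(G) \le 2$. Then every binary polyhedral quotient is listed in \eqref{eq:seven}. It suffices to prove that $\#\BB(G) \le 1$, since \eqref{eq:mH} then gives $m_{\HH}(G) \le 2$.

If the Sylow $2$-subgroups are not cyclic, then each $N \in \BB(G)$ has odd order and $G/N$ is $Q_8$, $Q_{16}$, $\wt T$, $\wt O$ or $\wt I$. These groups have no non-trivial normal subgroup of odd order, so $N$ is the largest normal subgroup of odd order in $G$. If they are cyclic, then only $Q_{12}$ and $Q_{20}$ can occur, and each at most once by Lemma \ref{lemma:char}. If both occurred, Lemma \ref{lemma:merge} would give a quotient $Q_{4m}$ with $15 \mid m$.
\end{proof}

\subsection{Vanishing of the finiteness obstruction over $\Lambda_m$}

\begin{prop} \label{prop:obstruction}
Let $f : G \twoheadrightarrow Q=Q_{4m}$ and $\Lambda=\Lambda_m$. Then $\Lambda \otimes_{\Z G} P$ is stably free.
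\end{prop}

\begin{proof}
Let $D$ be the complex $\Lambda \otimes_{\Z G}(P_{d-1} \to \cdots \to P_0)$. We must show that its Euler characteristic in $K_0(\Lambda)$ is a multiple of $[\Lambda]$. Splice copies of \eqref{eq:res} to obtain a projective resolution $P_*$ of $\Z$. The differential $\Lambda \otimes P_d \to \Lambda \otimes P_{d-1}$ factors through the finite module $\Lambda \otimes_{\Z G} \Z = \Z/2$, and so is zero. Therefore
\begin{equation} \label{eq:homology}
H_j(D) = H_j(G;\Lambda) \qquad (0 \le j <d).
\end{equation}

\textit{Case 1: $m$ is even.} Here $G$ contains $Q_8$, so $4 \mid d$. By Lemma \ref{lemma:char}, $N=\Ker(f)$ has odd order. Its Sylow subgroups are cyclic, and so $H_j(N;\Z)$ is cyclic of odd order for $j>0$. The central element $y^2$ lies in $[Q,Q]$ and hence acts trivially on this cyclic group. It therefore acts as $-1$ on $H_j(N;\Lambda) = \Lambda \otimes H_j(N;\Z)$. Since central elements act trivially on group homology, $H_*(Q;H_j(N;\Lambda))=0$ for $j>0$. By the Hochschild--Serre spectral sequence, $f$ induces an isomorphism $H_*(G;\Lambda) \to H_*(Q;\Lambda)$.

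Let $F_*$ be the standard free resolution of period four over $\Z Q$ \cite[XII.7]{CE56}. A chain map $P_* \to F_*$ covering the identity of $\Z$ induces a map $D \to \Lambda \otimes_{\Z Q}(F_{d-1} \to \cdots \to F_0)$. This is an isomorphism on homology, by \eqref{eq:homology} for $G$ and for $Q$. So $D$ has the Euler characteristic of a complex of free modules.

\textit{Case 2: $m$ is odd.} By Lemma \ref{lemma:char}, all Sylow subgroups of $G$ are cyclic. Hence $G = \langle u \rangle \rtimes \langle v \rangle$, where $\langle u \rangle = [G,G]$ has odd order $M$ prime to the order of $v$ \cite[10.1.10]{Ro96}. Write $vuv^{-1}=u^t$. The element $g=f(u)$ generates $[Q,Q] \cong C_m$, and $f(v) \notin \langle x \rangle$. Thus $m \mid M$ and $t \equiv -1 \bmod m$. The image $\ii \in \Lambda$ of $v$ satisfies $\ii^2=-1$, and
\[ \Lambda = \Z\langle g \rangle \oplus \ii\, \Z \langle g \rangle, \qquad \Lambda/(g-1) = \Z[\ii]. \]
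The class of \eqref{eq:res} restricts to a $v$-invariant generator of $H^d(\langle u \rangle;\Z) \cong \Z/M$. So $d$ is even and $t^{d/2} \equiv 1 \bmod M$. Reducing modulo $m$ gives $4 \mid d$.

By Shapiro's lemma, $H_j(\langle u \rangle;\Lambda) = \Z[\ii] \otimes H_j(\langle u^m \rangle;\Z)$. This is $\Z[\ii]$ for $j=0$, and is zero for even $j>0$. For $j=2l-1$ it is $\Z[\ii]/(M/m)$, with $v$ acting as $\ii^{-1}t^l$. Also $H_j(\langle v \rangle;\Z[\ii])$ is $\Z[\ii]/(1+\ii)$ for even $j$ and is zero for odd $j$. As $u$ and $v$ have coprime orders, the spectral sequence gives isomorphisms of $\Lambda$-modules
\[ H_{2l-2}(D) \cong \Z[\ii]/(1+\ii), \qquad H_{2l-1}(D) \cong \Z[\ii]/\fa_l, \qquad \fa_l = (M/m,\ t^l-\ii) \]
for $1 \le l \le d/2$. The ideal $\fa_l$ contains $t^{2l}+1$. It is therefore prime to $m$, and is the unit ideal for $l=d/4$ and $l=d/2$. The remaining ideals come in complex conjugate pairs $\fa_l$, $\fa_{d/2-l}$. Hence $\prod_l \fa_l = (s)$ for a positive integer $s$ prime to $m$.

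For $p \nmid m$, the hereditary ring $\Z_p \otimes \Z[\ii]$ is a direct factor of $\Z_p \otimes \Lambda$. So a finite $\Z[\ii]$-module of order prime to $m$ has projective dimension at most one over $\Lambda$, and has a class in $K_0(\Lambda)$. These classes are additive in exact sequences, and so the Euler characteristic of $D$ is
\[ \sum_j (-1)^j [H_j(D)] = \big[\Z[\ii]/(2^{d/4})\big] - \big[\Z[\ii]/(s)\big]. \]
Both terms vanish. Indeed, let $c>0$ be prime to $m$ and put $\eta = 1+g+\cdots+g^{c-1}$, as in Swan's treatment of cyclic groups \cite{Sw60a}. In $\Z\langle g \rangle/(\eta)$ we have $g^c=1$ and hence $g=1$, so this ring is $\Z/c$. This gives an exact sequence $0 \to \Lambda \xrightarrow{\cdot\eta} \Lambda \to \Z[\ii]/(c) \to 0$.
\end{proof}

\section{Extension of scalars and the action of $\Aut(G)$} \label{s:scalars}

Let $\Gamma$ be a $\Z$-order in a semisimple $\Q$-algebra $S$. Write $\Gamma_p = \Z_p \otimes \Gamma$, $\wh\Gamma = \prod_p \Gamma_p$ and $\wh S = \Q \otimes \wh\Gamma$. We denote the reduced norm by $\nr$, and a superscript $1$ denotes the group of units of reduced norm one. Each $\alpha \in \wh S^\times$ defines a locally free module $\Gamma\alpha = S \cap \wh\Gamma\alpha$ of rank one, and this construction commutes with extension of scalars. Projective $\Z G$-modules are locally free \cite{Sw60b}. We use the following standard result of Fr\"ohlich \cite{Fr75} (see also \cite[\S49A]{CR87}).

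\begin{thm} \label{thm:ideles}
Every non-zero locally free $\Gamma$-module is isomorphic to some $\Gamma\alpha \oplus \Gamma^r$. For $\alpha,\beta \in \wh S^\times$:
\begin{enumerate}[\normalfont(i)]
\item $\Gamma\alpha \cong \Gamma\beta$ if and only if $\alpha \in \wh\Gamma^\times \beta S^\times$;
\item $\Gamma\alpha$ and $\Gamma\beta$ are stably isomorphic if and only if $\nr(\alpha) \in \nr(\wh\Gamma^\times \beta S^\times)$.
\end{enumerate}
\end{thm}

Let $\SF(\Lambda_m)$ be the set of isomorphism classes of stably free $\Lambda_m$-modules of rank one. Such modules are locally free, by the Krull--Schmidt theorem. Every automorphism of $Q_{4m}$ fixes the unique involution $y^2$. Hence $\Aut(Q_{4m})$ acts on $\Lambda_m$, and acts on $\SF(\Lambda_m)$ by twisting. The free module is a fixed point.

\begin{prop} \label{prop:transfer}
Let $G$ and $n$ be as in Theorem \ref{thm:main}. If $G$ has a quotient $Q_{4m}$, then
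\[ N(G,n) \ge \#\big(\SF(\Lambda_m)/\Aut(Q_{4m})\big). \]
\end{prop}

\begin{proof}
Put $\Lambda=\Lambda_m$. By Proposition \ref{prop:obstruction}, $L \mapsto \Lambda \otimes_{\Z G} L$ maps the rank one modules in $[P]$ to $\SF(\Lambda)$. To see that this map is onto, write $\Q G = \Q\Lambda \times B$ and $P \cong \Z G(\alpha_1,\alpha_2)$. By Theorem \ref{thm:ideles}, any element of $\SF(\Lambda)$ has the form $\Lambda\beta$ with $\nr(\beta)=\nr(\alpha_1)$. Then $\Z G(\beta,\alpha_2)$ lies in $[P]$ and maps to $\Lambda\beta$.

By Lemma \ref{lemma:char}, each $\theta \in \Aut(G)$ induces some $\bar\theta \in \Aut(Q_{4m})$. For $r$ prime to $|G|$, the bimodule map $\Lambda \otimes_{\Z G} (I,r) \to \Lambda$ is onto, since its image contains $1-y^2=2$ and the odd integer $r$. It is then an isomorphism, as both sides are lattices of the same rank. Therefore
\[ \Lambda \otimes_{\Z G} (I,r) \otimes_{\Z G} L_\theta \cong \Lambda \otimes_{\Z G} L_\theta \cong (\Lambda \otimes_{\Z G} L)_{\bar\theta}. \]
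So orbits are mapped into orbits, and Theorem \ref{thm:reduction} gives the result.
\end{proof}

\section{Cancellation for projective modules} \label{s:cancellation}

This section is devoted to the following result.

\begin{thm} \label{thm:cancellation}
Suppose that $G$ has periodic cohomology and $m_{\HH}(G) \le 2$. Then stably isomorphic projective $\Z G$-modules of rank one are isomorphic.
\end{thm}

We need the strong approximation theorem of Eichler and Kneser \cite[Theorem 7.12]{PR94}.

\begin{thm} \label{thm:SA}
Let $S$ be a finite-dimensional simple $\Q$-algebra. If $S$ is not a totally definite quaternion algebra, then $S^1$ is dense in $\wh S^1$. If $S$ is a quaternion algebra which splits at a finite prime $\p$ of its centre, then $S_\p^1 S^1$ is dense in $\wh S^1$.
\end{thm}

Put $\Gamma=\Z G$. By Proposition \ref{prop:dichotomy}, $\Q G = A \times B$, where $B$ has no totally definite quaternion factor and $A$ is either zero or $A_H$ for a group $H$ in \eqref{eq:seven}. We assume that $A \ne 0$ until the proof of Theorem \ref{thm:cancellation}.

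Let $\Omega$ be the image of $\Gamma$ in $A$. Units and idempotents lift along the surjections $\Gamma_p \to \Omega_p$ of $\Z_p$-orders. In particular, $\wh\Gamma^\times \to \wh\Omega^\times$ is onto. The group $\Omega^\times$ contains a subgroup $Q=Q_{4m}$ which spans $A$, where $2 \le m \le 5$. If $\tau=x+x^{-1}$, then the centre of $A$ is $K=\Q(\tau)$, and its ring of integers $\OO=\Z[\tau]$ lies in $\Omega$. Choose $\pi \in \Omega$ as in the table. In each case $\nr(\pi)$ generates a prime ideal $\p \subseteq \OO$, with residue field $\F_q$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|}
\hline
m & 2 & 3 & 4 & 5 \\ \hline
\tau & 0 & 1 & \sqrt2 & (1+\sqrt5)/2 \\ \hline
\pi & 1+x+y & 1+y & 1+x+y & 1+y \\ \hline
\nr(\pi) & 3 & 2 & 3+\sqrt2 & 2 \\ \hline
q & 3 & 2 & 7 & 4 \\ \hline
\end{array}
\]
The suborder of $\Omega$ with $\OO$-basis $1,x,y,xy$ has reduced discriminant $4-\tau^2$, which is prime to $\p$. We may therefore identify $\Omega_\p$ with $M_2(\OO_\p)$.

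\begin{lemma} \label{lemma:transitive}
The group $Q$ permutes the $q+1$ lines of $\F_q^2$ transitively.
\end{lemma}

\begin{proof}
For $m=3,5$, the characteristic polynomial $X^2-\tau X+1$ of $x$ has no root in $\F_q$, so $x$ fixes no line. Since $x^m=-1$ and $m=q+1$ is prime, $x$ acts as an $m$-cycle. For $m=2,4$, each element of $Q \setminus \{\pm1\}$ has a power whose square is $-1$. This power fixes no line because $q \equiv 3 \bmod 4$. So $Q/\{\pm1\}$ acts freely, and its order is $2m=q+1$.
\end{proof}

Let $U \le \wh\Omega^1$ be the image of $\wh\Gamma^1$.

\begin{lemma} \label{lemma:norm-one}
$\wh A^1 = U A^1$.
\end{lemma}

\begin{proof}
We first record three properties of $U$.
\begin{enumerate}[(a)]
\item It is open in $\wh A^1$, since it contains $\{a \in \wh A^1 : (a,1) \in \wh\Gamma^\times\}$.
\item It contains the commutator subgroup of $\wh\Omega^\times$, since $\wh\Gamma^\times \to \wh\Omega^\times$ is onto.
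\item It contains $\SL_2(\OO_\p)$. Indeed, this group is generated by elementary matrices. Each of these lifts to a unipotent element $1+ez(1-e) \in \Gamma_p$, where $\p \mid p$ and $e$ is an idempotent.
\end{enumerate}
By (a) and Theorem \ref{thm:SA}, $\wh A^1 = U A_\p^1 A^1$. So it suffices to show that each $g \in A_\p^1 = \SL_2(K_\p)$ lies in $UA^1$.

Let $\LL=\OO_\p^2$, with matrices acting on the right, and let $\bar\pi = \nr(\pi)\pi^{-1} \in \Omega$. Both $\LL\pi$ and $\LL\bar\pi$ are maximal sublattices of $\LL$. By Lemma \ref{lemma:transitive}, every maximal sublattice can be written both as $\LL\pi h$ and as $\LL\bar\pi h'$, with $h,h' \in Q$. Choose $s \ge 0$ such that $\nr(\pi)^s g$ is integral. Then $\LL/\LL\nr(\pi)^s g$ has length $2s$, and induction along a composition series gives $h_1,\dots,h_{2s} \in Q$ with
\[ \LL \nr(\pi)^s g = \LL\, (\bar\pi h_{2s})(\pi h_{2s-1}) \cdots (\bar\pi h_2)(\pi h_1). \]
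Since $Q$ preserves $\LL$, it follows that $\LL g = \LL\gamma$, where
\[ \gamma = (h_{2s} \cdots h_1)^{-1} (\pi^{-1} h_{2s})(\pi h_{2s-1}) \cdots (\pi^{-1} h_2)(\pi h_1) \in A^1. \]
The component of $g\gamma^{-1} \in \wh A^1$ at $\p$ lies in $\SL_2(\OO_\p)$. Its component away from $\p$ is $\gamma^{-1}$. There $\pi$ and the $h_j$ are units, and each has exponent sum zero in $\gamma$, so this component is a product of commutators in $\wh\Omega^\times$. Hence $g\gamma^{-1} \in U$ by (b) and (c).
\end{proof}

\begin{lemma} \label{lemma:class-one}
$\wh A^\times = \wh\Omega^\times A^\times$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:norm-one}, it suffices to show that $\wh K^\times = \nr(\wh\Omega^\times)\nr(A^\times)$. The fields $\Q$, $\Q(\sqrt2)$, $\Q(\sqrt5)$ have narrow class number one, and $\nr(A^\times)$ consists of all totally positive elements by the Hasse--Schilling norm theorem. So we need only check that $\nr(\Omega_v^\times) = \OO_v^\times$ for each finite prime $v$. The left side contains the squares.

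If $v \nmid 2$, then every unit has the form $a^2+b^2 = \nr(a+by)$ with $a,b \in \OO_v$. If $v \mid 2$ and $m$ is odd, then $v=\p$ and the claim is clear. If $v \mid 2$ and $m$ is even, then $Q_8 \le Q$, and so $1,3,5,7$ are reduced norms, being sums of four squares. For $m=2$, they represent all square classes of units. For $m=4$, they represent four of the eight classes. A further class is given by $\nr(\pi)=3+\sqrt2$, whose norm $7$ is not a square in $\Q_2$, and so all eight occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cancellation}]
Let $\Gamma\alpha$ and $\Gamma\beta$ be stably isomorphic, where $\alpha=(\alpha_A,\alpha_B)$ and $\beta=(\beta_A,\beta_B)$. We may move $\alpha$ and $\beta$ within their double cosets. First arrange that $\alpha_A=1$, by Lemma \ref{lemma:class-one}. Next arrange that $\nr(\beta)=\nr(\alpha)$, by Theorem \ref{thm:ideles}. Now $\beta_A \in \wh A^1$, and Lemma \ref{lemma:norm-one} lets us make $\beta_A=1$ without changing $\nr(\beta)$. If $A=0$, only the second step is needed.

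The subgroup $W = \{w \in \wh B^1 : (1,w) \in \wh\Gamma^\times\}$ is open, so $\alpha_B^{-1}W\beta_B$ is a non-empty open subset of $\wh B^1$. By Theorem \ref{thm:SA}, it contains some $b \in B^1$. Thus $(1,w)\beta = \alpha(1,b)$ for some $w \in W$, and $\Gamma\alpha \cong \Gamma\beta$.
\end{proof}

\section{A stably free ideal which is not free} \label{s:ideal}

Let $R=\Z[x]/(x^m+1)$, with the involution $\bar x = x^{-1}$. Then $\Lambda = \Lambda_m = R \oplus Ry$, where $y^2=-1$ and $ya=\bar a y$ for $a \in R$. Right multiplication by $\lambda=a+by$ is $R$-linear, with determinant
\begin{equation} \label{eq:det}
\nu(\lambda) = \det \begin{pmatrix} a & b \\ -\bar b & \bar a \end{pmatrix} = a\bar a + b\bar b.
\end{equation}
By the \textit{values} of $a = \sum_{j=0}^{m-1} a_jx^j \in R$ we mean the complex numbers $a(\zeta)$ with $\zeta^m=-1$. Parseval's identity reads
\begin{equation} \label{eq:parseval}
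\sum_j a_j^2 = \frac1m \sum_\zeta |a(\zeta)|^2.
\end{equation}
In particular, if all values of $a$ have modulus at most one, then $a$ is zero or a power of $x$ (note that $-1=x^m$).

Make $V = R/2R = \F_2[x]/(x^m-1)$ into a $\Lambda$-module by setting $y \cdot v = \bar v$. Put $w=1+x+x^3$, and let
\[ J = \{ a+by \in \Lambda : aw \equiv b\bar w \bmod 2 \} \]
be the annihilator of $w \in V$.

\begin{thm} \label{thm:ideal}
We have $J \oplus \Lambda \cong \Lambda^2$. If $m \ge 6$, then $J$ is not free.
\end{thm}

\begin{proof}
The element $1$ generates $V$, and its annihilator is $2R+R(1+y) = \Lambda(1+y) \cong \Lambda$. The element $w$ also generates $V$, because $w$ and $x^3\bar w = 1+x^2+x^3$ are coprime in $\F_2[x]$. The first claim now follows from Schanuel's lemma.

Suppose that $J$ is free, so that $J=\Lambda(a+by)$ for some $a,b \in R$. Then the matrix in \eqref{eq:det} presents the $R$-module $R/2R$. Comparing Fitting ideals gives $a\bar a+b\bar b = 2\varepsilon$ with $\varepsilon \in R^\times$, and the values of $\varepsilon$ are positive. Hence all values of
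\[ t = a\bar a\varepsilon^{-1}-1 = 1-b\bar b\varepsilon^{-1} \in R \]
lie in $[-1,1]$, and $t$ is zero or a power of $x$. As $t(e^{\pi\ii/m})$ is real, $t \in \{0,1,-1\}$.

If $t=\pm1$, then $a=0$ or $b=0$, and so $J=(J \cap R) \oplus (J \cap Ry)$. Since $\bar w+wy \in J$, we get $\bar w \in J$, that is, $\bar w w=0$ in $V$. Setting $x=1$ shows that this is false.

Thus $t=0$ and $a\bar a=b\bar b=\varepsilon$. So $a$ and $b$ are units, and all values of $ab^{-1}$ have modulus one. Hence $a=x^jb$ for some $j$, and the condition $a+by \in J$ becomes $x^jw=\bar w$ in $V$. This says that $\{0,1,3\}$ and $\{-3,-1,0\}$ are translates in $\Z/m$. The gaps between consecutive elements of these sets are, in cyclic order,
\[ (1,\,2,\,m-3) \qquad \text{and} \qquad (1,\,m-3,\,2). \]
For $m \ge 6$ the three numbers are distinct, so the two cyclic sequences differ. This is a contradiction.
\end{proof}

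\section{Proof of Theorem \ref{thm:main}} \label{s:proofA}

Suppose that $m_{\HH}(G) \le 2$. By Theorem \ref{thm:cancellation}, $P$ is the only module of rank one in $[P]$. By Theorem \ref{thm:ideles}, every vertex of $[P]$ then has the form $P \oplus \Z G^r$. So $[P]$ and $[P]/\Aut(G)$ have one vertex in each grade, and (i) and (ii) follow from Theorem \ref{thm:reduction}.

Suppose that $m_{\HH}(G) \ge 3$. By Proposition \ref{prop:dichotomy}, $G$ has a quotient $Q_{4m}$ with $m \ge 6$. By Theorem \ref{thm:ideal}, $\SF(\Lambda_m)$ contains a point other than the fixed point $\Lambda_m$, and so has at least two orbits. Proposition \ref{prop:transfer} gives $N(G,n) \ge 2$. Thus $\HT(G,n)$, and therefore also $\PHT(G,n)$, has two vertices of the same grade. Hence (i) and (ii) both fail. \qed

\section{Proof of Theorem \ref{thm:bounds}} \label{s:proofB}

We repeat the construction of Section \ref{s:ideal} with a larger modulus in place of $2$.

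\begin{prop} \label{prop:count}
$\log \#\SF(\Lambda_m) \ge \frac14 m\log m - O(m\log\log m)$.
\end{prop}

\begin{proof}
Let $m$ be large, and let $c$ be the largest integer such that $\ell=c^2+1 \le \sqrt m$. Make $V=R/\ell R$ into a $\Lambda$-module by setting $y \cdot v = c\bar v$. The annihilator of $1$ is $\Lambda(c-y) \cong \Lambda$. So, for each unit $w$ of the ring $V$, the annihilator
\[ J_w = \{a+by : a \equiv -cb\,\bar w w^{-1} \bmod \ell\} \]
is stably free of rank one. This ideal determines $\bar w w^{-1}$. The ring $V$ has at most $m$ maximal ideals above each prime divisor of $\ell$, so $\#V^\times \ge \varphi(\ell)^m \ge \ell^m(1+\log_2\ell)^{-m}$. At most $\ell^{m/2+1}$ elements of $V$ satisfy $\bar w=w$. The number of distinct ideals $J_w$ is therefore at least
\[ \ell^{m/2-1}(1+\log_2\ell)^{-m} = e^{\frac14 m\log m - O(m\log\log m)}. \]
It remains to show that at most $e^{O(m)}$ of them are isomorphic to a given one, say $J'$.

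Such an ideal has the form $J'\mu$ with $\mu \in (\Q\Lambda)^\times$. Every $J_w$ has an $R$-basis of the form $\{\ell,\, a+y\}$, whose determinant is $\ell$. Hence $\nu(\mu)$ lies in the central subgroup $E=\{\varepsilon \in R^\times : \bar\varepsilon=\varepsilon\}$ of $\Lambda^\times$. By Dirichlet's unit theorem, $\#(E/E^2) \le 2^m$.

Suppose that $J'\mu$ and $J'\mu'$ are two of our ideals with $\nu(\mu')=\varepsilon^2\nu(\mu)$ for some $\varepsilon \in E$. Then $J'\mu'=J'\mu\kappa$, where $\kappa=\varepsilon^{-1}\mu^{-1}\mu'$ has $\nu(\kappa)=1$. As $\ell \in J'\mu$, we have $\ell\kappa \in \Lambda$. By \eqref{eq:parseval}, the squares of the $2m$ integer coefficients of $\ell\kappa$ sum to $\ell^2 \le m$. The number of such vectors is at most $e^m(\sum_{j \in \Z} e^{-j^2})^{2m} \le (4e)^m$. So each isomorphism class contains at most $(8e)^m$ of the ideals $J_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
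Assume that $h \ge 3$, and let $m$ be maximal such that $G$ has a quotient $Q_{4m}$. Since $G$ has at most three subgroups of index two, Lemma \ref{lemma:merge} gives at most three generalised quaternion quotients through which all others factor. By Lemma \ref{lemma:char}, the quotients $\wt T$, $\wt O$, $\wt I$ contribute at most $1+2+2$ to \eqref{eq:mH}. Hence $h \le \frac32 m+5$. As $\#\Aut(Q_{4m}) \le (4m)^2$, Propositions \ref{prop:transfer} and \ref{prop:count} give an absolute constant $C$ such that
\[ \log N(G,n) \ge \tfrac14 m\log m - Cm\log\log m. \]
The right side is increasing for large $m$, and $m \ge \frac23(h-5)$. The theorem follows.
\end{proof}

\end{document}
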